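\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\PE}{\mathrm{PE}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\centerline{\LARGE\bf The 5d superconformal index at $\theta=\pi$ to all orders}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf ABSTRACT}
\vspace{0.5cm}

We evaluate the $O(k)$ instanton integrals of the 5d $Sp(N)$ gauge theory with $\theta=\pi$ for all $k$ and $N$, in a general $\Omega$-background. Their generating function is a sum over a single Young diagram, which gives the superconformal index to any order. We also obtain the leading terms of the index in every sector of instanton charge. Each even charge $k$ first appears at an order that we determine exactly, and that grows like $k^{3/2}$.

\tableofcontents

\section{Introduction}

Much of the interest in 5d supersymmetric gauge theories comes from the fixed points that complete them in the ultraviolet \cite{Seiberg,MS,DKV,IMS}. Properties of these fixed points that are invisible in the Lagrangian are carried by instantons, and can be extracted from the superconformal index \cite{KKL}.

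For the gauge group $Sp(N)$ the instantons are sensitive to a $\mathbb Z_2$-valued $\theta$ parameter. At rank one its two values give the $E_1$ and $\tilde E_1$ theories \cite{MS,DKV}. Bergman, Rodr\'{\i}guez-G\'omez and Zafrir showed how $\theta$ enters the $O(k)$ quantum mechanics of $k$ instantons, and computed the $\tilde E_1$ index through order $x^8$ \cite{BRZ} (see also \cite{IV}). To this order one sees only the charges $0$ and $\pm2$.

Several ways of going further are now available. One can evaluate the $O(k)$ integrals by residues, one $k$ at a time \cite{HKKP,NOM}, or iterate the blowup equations \cite{NY,blowup}. One can also pass to a dual description, such as the $U(2)$ theory for $N=1$ \cite{BRZ} or a 5-brane web \cite{HKN,CK}. This gives sums over several Young diagrams, which are compared with the $O(k)$ integrals at low orders. The integrals themselves have been expressed in terms of Young diagrams, $N+4$ of them, in the unrefined limit $x=1$ \cite{NZ,NZZ}. That limit cannot be used for the index, which is an expansion around $x=0$. Recent work still notes the lack of such expressions, and of closed Schwinger--Dyson equations, in a general $\Omega$-background \cite{KW,LWZ}.

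In this note we will solve the $O(k)$ integrals in a general $\Omega$-background. We will derive a complete set of Schwinger--Dyson equations, and show that their solution is the sum (\ref{main}) over one Young diagram, whatever the rank. We will then turn to the index. We will find the exact order at which each charge $k$ first appears, and give a simple formula (\ref{window}) for about $\sqrt{k/N}$ orders from there on. Its first case reproduces all the charged terms found in \cite{BRZ}. The only physical input is the localization formula of \cite{KKL,BRZ}.

\section{The $O(k)$ quantum mechanics}

Let $x,y$ be the superconformal fugacities and $q$ the instanton fugacity. We set
\begin{equation}
t_1=xy\,,\qquad t_2=x/y\,,\qquad \tau=t_1t_2\,,\qquad M=(1-t_1)(1-t_2)\,,
\end{equation}
with $0<|t_i|<1$. The index of the pure $Sp(N)$ theory is \cite{KKL}
\begin{equation}
I=\sum_{k\in\mathbb Z}q^kI_k=\int d\mu\;\PE\Big[-\frac{t_1+t_2}{M}\,\chi_{adj}\Big]\,Z(q)\,Z(1/q)\,,\qquad Z(q)=\sum_{k\geq0}q^kZ_k\,,
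\label{index}
\end{equation}
where $\PE$ is the plethystic exponential and $d\mu$ is the Haar measure of $Sp(N)$. We write $\chi_F$ for the fundamental character, so $\chi_{adj}=\Sym^2\chi_F$. For $\theta=\pi$ the formulas of \cite{NS,KKL,BRZ,HKKP} amount to\footnote{By $\theta=\pi$ we always mean the theory in which the two components of $O(k)$ enter with opposite signs. The overall sign $(-1)^k$ is that of \cite{BRZ,HKKP}. It drops out of the index, which contains only even powers of $q$.}
\begin{gather}
Z_k=x^{(N+1)k}\int_{O(k)}dU\,\det(-U)\,\Delta(U)\,\PE[x\chi_F\,\mathrm{tr}\,U]\,,\\
\Delta(U)=\frac{\det_{\Lambda^2}(1-\tau U)}{\det_{\Sym^2}(1-t_1U)\,\det_{\Sym^2}(1-t_2U)}\,.
\end{gather}

It is useful to treat all ranks together. We replace $x\chi_F$ by a formal alphabet $X$, whose power sums $p_n$ are independent variables of degree $n$. We denote the elementary and complete symmetric functions by $e_k$ and $h_k$, and set $E(u)=\exp\sum_n p_nu^n/n$. If $V$ is the list of eigenvalues of $U$, the generating function is
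\begin{equation}
H(X)=\sum_{k\ge0}(-Q)^kH_k(X)=\sum_{k\ge0}Q^k\int_{O(k)}dU\,\det(-U)\,\Delta(U)\prod_{v\in V}E(v)\,.
\label{H}
\end{equation}
One recovers $Z(q)$ by setting
\begin{equation}
X=x\chi_F\,,\qquad Q=q\,x^{N+1}\,.
\label{special}
\end{equation}

\subsection{Baryons and mesons}

Let us describe the states that $H_k$ counts. Take $X$ to be the character of a vector space $W$. Consider polynomials in two symmetric $k\times k$ matrices $B_1,B_2$ of weights $t_1,t_2$, and in vectors $\psi(\xi)\in\mathbb C^k$ that depend linearly on $\xi\in W$, modulo $[B_1,B_2]=0$. The $k(k-1)/2$ independent entries of the commutator of two generic symmetric matrices form a regular sequence \cite{BPV}. By the Molien--Weyl formula, $H_k$ is therefore the character of the polynomials that transform as $\det U$.\footnote{The ADHM constraint has an additional term bilinear in $\psi$. Dropping it does not change the integrand.}

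Call $\mathcal P=W\otimes\mathbb C[\zeta_1,\zeta_2]$ the space of orbitals. Its character is $X/M$. For $\alpha=\xi\zeta_1^i\zeta_2^j$ set $\psi(\alpha)=B_1^iB_2^j\psi(\xi)$. The baryons $\det(\psi(\alpha_1),\dots,\psi(\alpha_k))$ are labelled by $\Lambda^k\mathcal P$. The mesons $\psi(\xi)^TB_1^iB_2^j\psi(\xi')$ are labelled by $\mathcal N=\Sym^2W\otimes\mathbb C[\zeta_1,\zeta_2]$. Multiplying them defines a map
\begin{equation}
\Phi_k:\ \Lambda^k\mathcal P\otimes\Sym(\mathcal N)\longrightarrow\{\text{states counted by }H_k\}\,.
\end{equation}

This map is onto. By the first fundamental theorem of invariant theory \cite{Weyl}, the states are spanned by contractions with exactly one $\epsilon$ tensor. A chain of $B$'s joining two indices of $\epsilon$ gives zero, because a product of commuting symmetric matrices is symmetric. What remains is a baryon times mesons and traces. The traces are absorbed into the baryon by the identity $\mathrm{tr}A\,\det(\psi_1,\dots,\psi_k)=\sum_a\det(\psi_1,\dots,A\psi_a,\dots,\psi_k)$. Thus, monomial by monomial,
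\begin{equation}
0\le H_k\le e_k[X/M]\;\PE[\Sym^2X/M]\,.
\label{bound}
\end{equation}

A configuration with diagonal $B_1,B_2$ is a set of $k$ points $P_a\in\mathbb C^2\times W^*$. On it
\begin{equation}
\text{baryon}\ \mapsto\ \det\big(\alpha_i(P_a)\big)\,,\qquad \text{meson }\nu\ \mapsto\ \sum_a\nu(P_a)\,.
\label{diag}
\end{equation}
Slater determinants are linearly independent, so the baryons satisfy no linear relations. Since $W$ was arbitrary,
\begin{equation}
H_k=e_k[X/M]+(\text{terms of degree }k+2,\,k+4,\dots\text{ in }X)\,.
\label{lowest}
\end{equation}
In particular the part $H^{[d]}$ of $H$ of degree $d$ in $X$ is a polynomial in $Q$, and $H^{[0]}=1$.

\section{Schwinger--Dyson equations}

We will follow the idea behind Nekrasov's $qq$-characters \cite{Nek}, with the $p_n$ playing the role of the higher times of \cite{KP}. The new issue for $O(k)$ is the presence of eigenvalues frozen at $\pm1$. All manipulations in this section are done order by order in $Q$ and $X$.

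Define
\begin{equation}
S(u)=\frac{(1-u)(1-\tau u)}{(1-t_1u)(1-t_2u)}\,,\qquad D(u)=\frac1{(1-t_1u^2)(1-t_2u^2)}\,,\qquad\kappa=\frac{1-\tau}{M}\,,
\end{equation}
and write $S(uV)=\prod_{v\in V}S(uv)$. Note that $S(u)=\PE[-Mu]=S(1/\tau u)$. On each component of $O(k)$ the eigenvalues are $V=\{z_1^{\pm1},\dots,z_\ell^{\pm1}\}\cup V_0$, where $V_0\subset\{1,-1\}$ and $k=2\ell+|V_0|$. The Weyl integration formula turns $dU\,\Delta(U)$ into
\begin{equation}
\frac{\kappa^\ell}{2^{\ell+|V_0|}\,\ell!}\prod_{i=1}^\ell\frac{dz_i}{2\pi iz_i}\;\prod_{v\in V}D(v)\;{\prod_{\{v,v'\}\subset V}}'\,S(vv')\,,
\end{equation}
where the prime omits the $\ell$ pairs $\{z_i,1/z_i\}$.

We denote by $\langle f\rangle$ the unnormalized insertion of $f(V)$ in (\ref{H}). Expanding in $1/u$ and in $u$ respectively,
\begin{equation}
\langle 1/S(V/u)\rangle=H(X+M/u)\,,\qquad\langle S(uV)\rangle=H(X-Mu)\,.
\end{equation}
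Adding an $\ell$-th pair $z^{\pm1}$ to a configuration $V'$ multiplies its weight in (\ref{H}) by
\begin{equation}
\frac{Q^2\kappa}{2\ell}\,\frac{dz}{2\pi iz}\,D(z)D(1/z)\,E(z)E(1/z)\,S(zV')S(V'/z)\,.
\label{addpair}
\end{equation}
Adding a frozen eigenvalue $\sigma=\pm1$ multiplies it by
\begin{equation}
-\frac{\sigma Q}{2M}\,E(\sigma)\,S(\sigma V')\,.
\label{addfixed}
\end{equation}
The last factor vanishes if $V'$ already contains $\sigma$. The part of $H$ that comes from configurations with $\sigma\in V_0$ is therefore
\begin{equation}
H_{(\sigma)}=-\frac{\sigma Q}{2M}\,E(\sigma)\,\langle S(\sigma V)\rangle\,.
\label{Hsigma}
\end{equation}

Now let $g(u)$ be any Laurent polynomial with $g(\tau/u)=-g(u)$, and set
\begin{equation}
\phi(u)=\frac{g(u)}{(1-u^{-2})(1-\tau u^{-2})}\,,\qquad\rho_\sigma=\frac{\sigma\,g(\sigma)E(\sigma)}{2(1-\tau)}\,.
\end{equation}
Since $g$ vanishes at $u^2=\tau$, the only poles of $\phi(u)\,du/u$ in $\mathbb C^*$ are at $u=\sigma$. The residues there are $g(\sigma)/(2(1-\tau))$.

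The function $1/S(V/u)$ is invariant under $u\to\tau/u$, because $V=V^{-1}$. Hence $g(u)/S(V/u)$ averages to zero on the circle $|u|^2=|\tau|$. Pushing this circle to infinity, we cross only the poles at $u=v\in V$. For distinct eigenvalues this gives
\begin{equation}
\CT\,\frac{g(u)}{S(V/u)}=\frac1\kappa\sum_{v\in V}\frac{g(v)}{S\big((V\setminus v)/v\big)}\,,
\label{residues}
\end{equation}
where $\CT$ denotes the constant term in $u$, here of the expansion at infinity.

Let us insert (\ref{residues}) in (\ref{H}). For a frozen eigenvalue $v=\sigma$, the denominator cancels the factor $S(\sigma V')$ in (\ref{addfixed}). We are left with a sum over all $V'$ that do not contain $\sigma$, equal to
\begin{equation}
-Q\rho_\sigma\,\big(H-H_{(\sigma)}\big)\,.
\label{frozen}
\end{equation}
For $v=z_i^{\pm1}$ we use (\ref{addpair}) and the identity $g(z)D(1/z)/S(z^{-2})=\phi(z)$. The terms $v=z_i$ and $v=1/z_i$ have simple poles at $z_i=\pm1$, which cancel in their sum. Each can thus be integrated as a principal value, and the $2\ell$ terms add up to
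\begin{equation}
Q^2\;\mathrm{PV}\!\oint_{|z|=1}\frac{dz}{2\pi iz}\,\phi(z)D(z)E(z)E(1/z)\,\langle S(zV)\rangle\,.
\end{equation}
This is the integral over a slightly smaller circle, plus half the residues at $z=\pm1$. By (\ref{Hsigma}) the half residue at $\sigma$ is
\begin{equation}
\frac{Q^2g(\sigma)E(\sigma)^2}{4(1-\tau)M}\,\langle S(\sigma V)\rangle=-Q\rho_\sigma H_{(\sigma)}\,.
\end{equation}
When this is added to (\ref{frozen}), the separate components of $O(k)$ drop out, and we get a closed equation:
\begin{equation}
\begin{split}
\CT\big[g(u)\,H(X+M/u)\big]={}&Q^2\,\CT\big[\phi(u)D(u)E(u)E(1/u)\,H(X-Mu)\big]\\
&-Q\,(\rho_1+\rho_{-1})\,H(X)\,.
\end{split}
\label{SD}
\end{equation}
Here $\phi$ and $D$ are expanded around $u=0$. A term analogous to the last one was found in the unrefined limit in \cite{NZZ}, where it was checked to six instantons. The rank one theory was studied in \cite{Haouzi}.

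These equations determine $H$ from $H^{[0]}$. To see this, take $g=u^j-\tau^ju^{-j}$ with $1\le j\le d$, and look at degree $d-j$ in $X$. The left side is the coefficient of $u^{-j}$ in $H^{[d]}(X+M/u)$. The last term involves only $H^{[d']}$ with $d'\le d-j$. In the middle term $\phi D$ contains only powers $u^e$ with $e\ge4-j$. The constant term formed from $u^e$, from $H^{[d']}$ and from the degree $a$ part of $E(u)$ has degree $d'+e+2a$ in $X$, so $d'\le d-4$.

Thus $H^{[d]}(X+M/u)-H^{[d]}(X)$ is fixed by the lower components. The shift is the exponential of $\sum_n(1-t_1^n)(1-t_2^n)u^{-n}\partial/\partial p_n$, and the only polynomials it leaves invariant are constants. So $H^{[d]}$ is fixed for $d>0$. The same argument applies to solutions whose coefficients are Laurent series in $1/Q$. Any such solution $G$ of (\ref{SD}) therefore satisfies
\begin{equation}
G=G^{[0]}\,H\,.
\label{unique}
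\end{equation}

\section{Instanton partition function}

We will solve (\ref{SD}) by expanding around $Q=\infty$.\footnote{The ansatz was suggested by free fermion expansions of matrix integrals around infinite rank, as in \cite{Murthy}. Specializations similar to $A_\lambda$ occur in the theory of $BC_n$-symmetric polynomials \cite{Rains}. The derivation uses neither.} Label the box $(i,j)$ of a Young diagram $\lambda$, with $i,j\ge0$, by its weight $w=t_1^it_2^j$. Let $a$ and $l$ be the numbers of boxes of $\lambda$ beyond it in the $t_1$ and $t_2$ directions. The result is
\begin{equation}
\boxed{\;H(X)=\PE\left[\frac{\Sym^2X+(Q^{-1}-Q)X+Q^{-2}}{M}\right]\sum_\lambda\gamma_\lambda\prod_{w\in\lambda}\frac{E(Qw)}{E\big(\frac1{\tau Qw}\big)}\;}
\label{main}
\end{equation}
where
\begin{equation}
\begin{split}
\gamma_\lambda={}&\prod_{w\in\lambda}\frac{(1-Q^2w)\big(1-\frac1{\tau Q^2w}\big)\big(1-\frac{t_1}{\tau^2Q^2w^2}\big)\big(1-\frac{t_2}{\tau^2Q^2w^2}\big)}{(1-t_1^{-a-1}t_2^{\,l})(1-t_1^{a}t_2^{-l-1})(1-Q^2w^2)(1-\tau Q^2w^2)}\\
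&\times\prod_{\{w,w'\}\subset\lambda}\frac1{S(Q^2ww')\,S(\tau Q^2ww')}\,.
\end{split}
\label{gamma}
\end{equation}
The second product runs over unordered pairs of distinct boxes.

The right side of (\ref{main}) is to be expanded in $X$, and then in $1/Q$. Since $\gamma_\lambda=O(Q^{-2|\lambda|})$, the coefficient of $Q^k$ in degree $k+2m$ is a finite sum over the diagrams with $|\lambda|\le m$. It is part of the statement that all negative powers of $Q$ cancel. In the derivation we take $t_1,t_2$ generic. The general case follows by continuity of each coefficient.

\subsection{Cancellation of poles}

Call the right side of (\ref{main}) $G=\sum_\lambda G_\lambda$. Its terms have the compact form
\begin{equation}
G_\lambda=\PE\left[\frac{\Sym^2(X+A_\lambda)+1}{M}\right],\qquad A_\lambda=\frac1Q-Q+M\sum_{w\in\lambda}\Big(Qw-\frac1{\tau Qw}\Big)\,.
\label{compact}
\end{equation}
Here the $\PE$ of a Laurent polynomial $\sum n_ic_i$, with monomials $c_i\neq1$, means the rational function $\prod(1-c_i)^{-n_i}$. To pass from (\ref{compact}) to (\ref{gamma}) one uses $\Sym^2(-f)=\Lambda^2f$ and
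\begin{equation}
\Sym^2(Mf)/M=(1+\tau)\,\Sym^2f-(t_1+t_2)\,\Lambda^2f\,.
\label{sym}
\end{equation}
With $K=\sum w$ and $K^*=\sum w^{-1}$, the part of the exponent that is independent of $X$ and $Q$ is
\begin{equation}
K+\frac{K^*}{\tau}-\frac{MKK^*}{\tau}=\sum_{w\in\lambda}\big(t_1^{-a-1}t_2^{\,l}+t_1^at_2^{-l-1}\big)\,.
\end{equation}
This is the standard tangent character of the Hilbert scheme of points \cite{Nakajima}. The terms proportional to $Q^{\pm2}$ give $\PE[Q^{-2}/M]$ and the remaining factors of (\ref{gamma}).

Let us show that $G$ satisfies (\ref{SD}). From (\ref{compact}) and (\ref{sym}),
\begin{equation}
G_\lambda(X+M/u)=\frac{E(1/u)\,\PE[A_\lambda/u]}{(1-u^{-2})(1-\tau u^{-2})}\,G_\lambda\,,\qquad
G_\lambda(X-Mu)=\frac{\PE[-uA_\lambda]}{E(u)D(u)}\,G_\lambda\,.
\end{equation}
In terms of the boxes that can be added to or removed from $\lambda$ we have $1-MK=\sum_{add}w-\sum_{rem}\tau w$. There is one more addable box than removable ones, and $\prod_{add}w=\prod_{rem}\tau w$. Hence
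\begin{equation}
Y_\lambda(u)\equiv\PE[A_\lambda/u]=\frac{\prod_{add}F_{Qw}(u)}{\prod_{rem}F_{\tau Qw}(u)}\,,\qquad
F_b(u)=\frac{1-b/u}{1-1/(bu)}=b^2\,\frac{1-u/b}{1-ub}\,.
\end{equation}
The second form of $F_b$, and the value $F_b(\sigma)=-\sigma b$, give
\begin{equation}
Y_\lambda(u)=Q^2\,\PE[-uA_\lambda]\,,\qquad Y_\lambda(\sigma)=-\sigma Q\,.
\end{equation}

So for $G_\lambda$ the two constant terms in (\ref{SD}) come from expanding one and the same function at $u=\infty$ and at $u=0$. Their difference is the sum of the residues in $\mathbb C^*$ of
\begin{equation}
G_\lambda\;\phi(u)\,E(1/u)\,Y_\lambda(u)\,\frac{du}{u}\,.
\end{equation}
The residue at $u=\sigma$ is $-Q\rho_\sigma G_\lambda$, which accounts for the last term of (\ref{SD}).

The other poles are simple. They lie at $u=1/(Qw)$ for addable $w$, and at $u=\tau Qw$ for removable $w$. We pair the pole of the first kind for $\lambda$ with the pole of the second kind for $\lambda^+=\lambda\cup\{w\}$. Set $b=Qw$ and $\bar b=1/(\tau b)$. The two residues are
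\begin{align}
R&=G_\lambda\;g(1/b)\;\PE\big[(1+\tau)b^2+b\,(X+A_\lambda)-1\big]\,,\\
R^+&=G_{\lambda^+}\,g(1/\bar b)\;\PE\big[(1+\tau)\bar b^2+\bar b\,(X+A_{\lambda^+})-1\big]\,.
\end{align}
Since $A_{\lambda^+}=A_\lambda+M(b-\bar b)$, we have $\bar bA_{\lambda^+}=\bar bA_\lambda+M/\tau-M\bar b^2$ and
\begin{equation}
G_{\lambda^+}=G_\lambda\;\PE\big[(b-\bar b)(X+A_\lambda)+(1+\tau)b^2-(t_1+t_2)\bar b^2-M/\tau\big]\,.
\end{equation}
Substitute these in $R^+$. The terms $M/\tau$ and $\bar b(X+A_\lambda)$ cancel, and the coefficient of $\bar b^2$ is $1+\tau-t_1-t_2-M=0$. What remains is exactly the exponent in $R$. Finally $g(1/\bar b)=g(\tau b)=-g(1/b)$, so $R+R^+=0$.

For fixed $g$ and fixed degree in $X$ these residues are $O(Q^{c-2|\lambda|})$, with $c$ independent of $\lambda$. The regrouping into pairs is therefore legitimate, and $G$ solves (\ref{SD}).

\subsection{Normalization}

By (\ref{unique}) it remains to show that $G^{[0]}=1$. Take $X=-\eta$, meaning $p_n=-\eta^n$, so that $E(u)=1-\eta u$. Then $H_k$ is an average of $\det(1-\eta U)$, and has degree at most $k$ in $\eta$. Only the first term of (\ref{lowest}) survives, and $H(-\eta)=\PE[Q\eta/M]$. With $\omega=Q\eta$ we find
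\begin{equation}
G^{[0]}=\frac{G(-\eta)}{H(-\eta)}=\PE\Big[\frac{1-\omega}{Q^2M}\Big]\sum_\lambda\gamma_\lambda\prod_{w\in\lambda}\frac{1-\omega w}{1-\omega/(\tau Q^2w)}\,.
\end{equation}
The coefficient of each power of $1/Q$ on the right is a polynomial in $\omega$, while the left side does not depend on $\omega$. We may therefore set $\omega=1$. Every non-empty diagram contains the box $w=1$ and drops out, leaving $G^{[0]}=1$. This completes the proof of (\ref{main}).

As an illustration, the one-box diagram has $\gamma_\square=-Q^{-2}/M+O(Q^{-4})$. Together with the empty diagram it gives the terms of degree $k+2$ in every $H_k$:
\begin{equation}
H=\PE\Big[-\frac{QX}{M}\Big]\Big(1-\frac1M\sum_{j\ge1}Q^j\,h_{j+2}[X]+\cdots\Big)\,.
\end{equation}
The negative powers of $Q$ have cancelled. The coefficient of $Q$ agrees with the $O(1)$ average $H_1=(h_1+h_3+\cdots)/M$.

\subsection{Flavors and $\theta=0$}

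Since $X$ is arbitrary, fundamental matter is already included. The choice $X=x\chi_F-\sum_i\eta_i$ inserts $\prod_i\det(1-\eta_iU)$. Up to a rescaling of $Q$, this is the contribution to the ADHM integral of flavors with fugacities $\eta_i$. Moreover the coefficient of $\eta^k$ in $\det(1-\eta U)$ is $\det(-U)$, which cancels the $\theta$ term in (\ref{H}). So (\ref{main}) evaluates the ADHM integrals for any number of flavors and for both values of $\theta$.

\section{Superconformal index}

We now make the substitution (\ref{special}), so $W$ is the fundamental representation. The center of $Sp(N)$ acts on $Z_k$ as $(-1)^k$, and $I_k$ therefore vanishes for odd $k$. Also $I_{-k}=I_k$.

Call $i+j$ the level of the orbital $\xi\zeta_1^i\zeta_2^j$. There are $2N(n+1)$ orbitals at level $n$, and the lightest baryon fills the lowest $k$ of them.\footnote{This shell structure, and the resulting $k^{3/2}$ scaling, was found for $U(N)$ instantons with a Chern--Simons term in \cite{QHE}, in the context of the 4d quantum Hall effect. Here it extends to all $k$ the fermionic statistics that \cite{BRZ} inferred from $k=2$.} Write
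\begin{equation}
k=Nn(n+1)+r\,,\qquad 0\le r<2N(n+1)\,,
\end{equation}
so that the levels below $n$ are full. The smallest total level $\varepsilon_k$ of $k$ distinct orbitals, and the corresponding power $d_k$ of $x$ in $Z_k$, are
\begin{equation}
\varepsilon_k=nk-\frac N3\,n(n+1)(n+2)\,,\qquad d_k=(N+2)k+\varepsilon_k\,.
\label{dk}
\end{equation}
Note that $\varepsilon_{k+1}=\varepsilon_k+n$.

By (\ref{bound}), the part of $Z_k$ of degree $k+2m$ in $X$ is $O(x^{d_k+2m})$. To obtain the index through any order $x^L$ one therefore inserts in (\ref{index}) the finitely many coefficients of (\ref{main}) with $d_k+2m\le L$. Each of them is a sum over diagrams with at most $m$ boxes. The instanton numbers needed grow only like $L^{2/3}$.

\subsection{Sectors of fixed charge}

Near its threshold each sector has a much simpler description. The reason is that $\Phi_k$ has no kernel in $x$-degree up to $k+\varepsilon_k+n+1$, as we now show.

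Suppose that $\sum_J\Psi_J\otimes f_J$ is a non-zero element of the kernel in this range. Here $J$ runs over sets of $k$ monomial orbitals, and $\Psi_J$ is the corresponding baryon. We may assume that all the $f_J\neq0$ contain the same number $m$ of mesons. We have $m\ge1$, since the baryons are independent.

Each meson has $x$-degree at least 2, so the total level of $J$ is at most $\varepsilon_{k+1}+1-2m$. Adding to $J$ any orbital that it lacks gives a total level of at least $\varepsilon_{k+1}$. A missing orbital thus has level at least $2m-1$. In particular, for a fixed basis vector $\xi$, every $J$ contains the orbitals $\alpha_i=\xi\zeta_1^{i-1}$ with $i=1,\dots,m$.

Now evaluate the relation as in (\ref{diag}), and keep the terms that are cubic in the $W^*$ coordinates of each of $P_1,\dots,P_m$. The baryon is linear in these coordinates, so exactly one meson must sit at each of the $m$ points. This gives
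\begin{equation}
\sum_J\Psi_J(P_1,\dots,P_k)\,f_J(P_1,\dots,P_m)=0\,,
\end{equation}
where $f_J\in\Sym^m\mathcal N$ is regarded as a symmetric function of $m$ points. Expand the left side in Slater determinants of $P_{m+1},\dots,P_k$. The one labelled by $J\setminus\{\alpha_1,\dots,\alpha_m\}$ arises only from the term $J$. Its coefficient is $\pm\det(\alpha_i(P_a))_{i,a\le m}\,f_J$. This forces $f_J=0$, a contradiction.

The upper bound in (\ref{bound}) is therefore saturated through relative order $x^{n+1}$. Anti-instantons do not contribute to $I_k$ in this range, since for $j\ge1$ the product $Z_{k+j}Z_j$ is $O(x^{d_k+n+2N+4})$. The mesons combine with the vector multiplet according to $(\tau-t_1-t_2)/M=1-1/M$. For every even $k\geq0$ we obtain
\begin{equation}
\boxed{\;I_k=x^{(N+2)k}\int d\mu\;\PE\Big[\Big(1-\frac1M\Big)\chi_{adj}\Big]\;e_k\Big[\frac{\chi_F}{M}\Big]+O\big(x^{d_k+n+2}\big)\;}
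\label{window}
\end{equation}

Let $\chi_j=y^{j-1}+y^{j-3}+\dots+y^{1-j}$ be the $j$-dimensional character of $SU(2)$. The full levels are singlets, so the leading term is
\begin{equation}
I_k=x^{d_k}\int d\mu\;e_r[\chi_F\,\chi_{n+1}]+O(x^{d_k+1})\,.
\label{leading}
\end{equation}
This coefficient counts the $Sp(N)$ invariants in $\Lambda^r(W\otimes\mathbb C^{n+1})$. It never vanishes: $r$ is even, and the $(r/2)$-th power of the symplectic form on $n+1$ copies of $W$ is a non-zero invariant. So every even charge appears in the index, and it first does so precisely at order $x^{d_k}$. At large charge
\begin{equation}
d_k=\frac{2}{3\sqrt N}\,k^{3/2}+O(k)\,.
\end{equation}

\subsection{The $\tilde E_1$ theory}

For $N=1$ the dual Cauchy identity reduces the coefficient in (\ref{leading}) to the Schur function $s_{(2^{r/2})}(y^n,y^{n-2},\dots,y^{-n})$. The first few cases are
\begin{equation}
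\begin{array}{c|cccccc}
k&2&4&6&8&10&12\\ \hline
d_k&6&14&22&32&42&52\\
\text{coefficient}&1&\chi_3&1&\chi_5+1&\chi_5+1&1
\end{array}
\end{equation}

Let us also work out (\ref{window}) for the two lowest charges, both of which have $n=1$. Denoting gauge characters by their dimensions in brackets,
\begin{align}
\PE\big[(1-1/M)[3]\big]&=(1+x^2)[1]-x\chi_2[3]+x^2[5]+O(x^3)\,,\nonumber\\
e_2[\chi_F/M]&=(1+x\chi_2+2x^2\chi_3+\cdots)[1]+(x\chi_2+\cdots)[3]\,,\nonumber\\
x^{-2}e_4[\chi_F/M]&=\big(\chi_3+x(\chi_4+2\chi_2)+3x^2(\chi_5+\chi_3+1)+\cdots\big)[1]\nonumber\\
&\quad+\big(1+x(\chi_4+2\chi_2)+\cdots\big)[3]+O(x^2)[5]\,.
\end{align}
Projecting on singlets gives
\begin{align}
I_2&=x^6+\chi_2\,x^7+\chi_3\,x^8+O(x^9)\,,\\
I_4&=\chi_3\,x^{14}+(\chi_4+\chi_2)\,x^{15}+(2\chi_5+\chi_3+1)\,x^{16}+O(x^{17})\,.
\end{align}
The first line matches all the $q$-dependent terms of the $\tilde E_1$ index in \cite{BRZ}. The second shows that there is no term $q^4x^{12}$, where the square of the lightest charged operator would have appeared.

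\subsection{Convergence}

The bound (\ref{bound}) also controls the sum over charges. Uniformly in the gauge holonomy,
\begin{equation}
|Z(q)|\le\prod_{i,j\ge0}\frac{\big(1+|q\,x^{N+2}t_1^it_2^j|\big)^{2N}}{\big(1-|x^2t_1^it_2^j|\big)^{N(2N+1)}}\,,
\end{equation}
and the same bound holds for $\sum_k|q^kZ_k|$. Thus $Z(q)$ is an entire function, and the index is holomorphic for all $q\in\mathbb C^*$. For unitary gauge groups, lower bounds on the radius of convergence were obtained in \cite{FML}.

\section{Conclusions}

We have shown that the $O(k)$ integrals of the $Sp(N)$ theory obey a closed set of Schwinger--Dyson equations in a general $\Omega$-background, and we have solved them by a sum over one Young diagram. This gives the $\theta=\pi$ index to all orders and at every rank. In each sector of even charge we have also found the exact threshold and the first $n+2$ terms.

At fixed $k$ the formula (\ref{main}) produces $Z_k$ as a power series in $x$, which is what the index requires. It does not display $Z_k$ as a rational function, and it would be useful to find a resummation that does. Our derivation also does not cover the theory with an antisymmetric hypermultiplet, whose $O(k)$ measure is different.

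It would be interesting to have a physical interpretation of the expansion around $Q=\infty$. The factor $\PE[(Q^{-1}-Q)X/M]$ in (\ref{main}) is the 4d index of a chiral multiplet in the fundamental representation, and the sum looks like an instanton sum for a $U(1)$ theory. Is there a 5-brane configuration that makes this form manifest?

\begin{thebibliography}{99}

\bibitem{Seiberg} N.~Seiberg, Phys.\ Lett.\ B {\bf 388}, 753 (1996) [hep-th/9608111].

\bibitem{MS} D.~R.~Morrison and N.~Seiberg, Nucl.\ Phys.\ B {\bf 483}, 229 (1997) [hep-th/9609070].

\bibitem{DKV} M.~R.~Douglas, S.~H.~Katz and C.~Vafa, Nucl.\ Phys.\ B {\bf 497}, 155 (1997) [hep-th/9609071].

\bibitem{IMS} K.~A.~Intriligator, D.~R.~Morrison and N.~Seiberg, Nucl.\ Phys.\ B {\bf 497}, 56 (1997) [hep-th/9702198].

\bibitem{KKL} H.-C.~Kim, S.-S.~Kim and K.~Lee, JHEP {\bf 1210}, 142 (2012) [arXiv:1206.6781].

\bibitem{BRZ} O.~Bergman, D.~Rodr\'{\i}guez-G\'omez and G.~Zafrir, ``Discrete $\theta$ and the 5d superconformal index,'' JHEP {\bf 1401}, 079 (2014) [arXiv:1310.2150].

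\bibitem{IV} A.~Iqbal and C.~Vafa, arXiv:1210.3605.

\bibitem{HKKP} C.~Hwang, J.~Kim, S.~Kim and J.~Park, ``General instanton counting and 5d SCFT,'' arXiv:1406.6793.

\bibitem{NOM} S.~Nakamura, F.~Okazawa and Y.~Matsuo, ``Recursive method for Nekrasov partition function for classical Lie groups,'' arXiv:1411.4222.

\bibitem{NY} H.~Nakajima and K.~Yoshioka, ``Instanton counting on blowup. II,'' math/0505553.

\bibitem{blowup} J.~Kim, S.-S.~Kim, K.-H.~Lee, K.~Lee and J.~Song, ``Instantons from blow-up,'' arXiv:1908.11276.

\bibitem{HKN} H.~Hayashi, H.-C.~Kim and T.~Nishinaka, ``Topological strings and 5d $T_N$ partition functions,'' arXiv:1310.3854.

\bibitem{CK} S.~Cheng and S.-S.~Kim, ``Refined topological vertex for a 5D $Sp(N)$ gauge theory with antisymmetric matter,'' arXiv:1809.00629.

\bibitem{NZ} S.~Nawata and R.-D.~Zhu, ``Instanton counting and O-vertex,'' arXiv:2107.03656.

\bibitem{NZZ} S.~Nawata, K.~Zhang and R.-D.~Zhu, ``ABCD of qq-characters,'' arXiv:2302.00525.

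\bibitem{KW} M.~Kim and X.~Wang, ``Bootstrapping bilinear relations of discrete Painlev\'e systems from 5d gauge theories,'' arXiv:2608.15756.

\bibitem{LWZ} M.~Liu, X.~Wang and R.-D.~Zhu, ``More on 5d Wilson loops in higher-rank theories and blowup equations,'' arXiv:2602.09807.

\bibitem{NS} N.~Nekrasov and S.~Shadchin, Commun.\ Math.\ Phys.\ {\bf 252}, 359 (2004) [hep-th/0404225].

\bibitem{BPV} J.~P.~Brennan, M.~V.~Pinto and W.~V.~Vasconcelos, ``The Jacobian module of a Lie algebra,'' Trans.\ Amer.\ Math.\ Soc.\ {\bf 321}, 183 (1990).

\bibitem{Weyl} H.~Weyl, {\it The Classical Groups}, Princeton University Press (1939).

\bibitem{Nek} N.~Nekrasov, ``BPS/CFT correspondence: non-perturbative Dyson--Schwinger equations and qq-characters,'' arXiv:1512.05388.

\bibitem{KP} T.~Kimura and V.~Pestun, ``Quiver W-algebras,'' arXiv:1512.08533.

\bibitem{Haouzi} N.~Haouzi, ``Quantum geometry and $\theta$-angle in five-dimensional super Yang--Mills,'' arXiv:2005.13565.

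\bibitem{Murthy} S.~Murthy, ``Unitary matrix models, free fermion ensembles, and the giant graviton expansion,'' arXiv:2202.06897.

\bibitem{Rains} E.~M.~Rains, ``$BC_n$-symmetric polynomials,'' math/0112035.

\bibitem{Nakajima} H.~Nakajima, {\it Lectures on Hilbert Schemes of Points on Surfaces}, AMS (1999).

\bibitem{QHE} A.~Barns-Graham, N.~Dorey, N.~Lohitsiri, D.~Tong and C.~Turner, ``ADHM and the 4d quantum Hall effect,'' arXiv:1710.09833.

\bibitem{FML} G.~Felder and M.~M\"uller-Lennert, ``Analyticity of Nekrasov partition functions,'' arXiv:1709.05232.

\end{thebibliography}
\end{document}
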